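\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\ex}{ex}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Maximally Recoverable Codes with Locality by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a linear code whose symbols are split into groups, with one parity check on each group and $h$ further checks on all symbols. The code is maximally recoverable if it tolerates one erasure in every group together with any $h$ more. Gopalan, Huang, Jenkins, and Yekhanin constructed such codes explicitly for all parameters. We give a simpler proof of their main theorem, over exactly the same field. It is an induction on the number of checks, driven by the map $x\mapsto x+x^2,$ and it uses no Moore determinants, rank-metric codes, or skew polynomials. With a small change, the induction also gives the later field sizes that were obtained from skew polynomials.
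\end{abstract}

\section{Introduction}\label{Sec:Intro}

A symbol of an erasure code has locality $r$ when some $r$ other symbols suffice to recompute it~\cite{GHSY}. The following layout gives this property to every symbol. One appends $h$ heavy parities to $k$ data symbols, splits the result into $\ell=\frac{k+h}{r}$ groups of size $r,$ and appends to each group the XOR of its members. Codes with this layout are called {\it local} $(k,r,h)$-codes. Their reliability depends on the coefficients in the heavy parities. The best choices correct every erasure pattern that the layout permits, and the resulting codes are called maximally recoverable (MR)~\cite{CHL} or partial-MDS~\cite{BHH}.

The first explicit MR local codes for all $k,r,h$ are due to Gopalan, Huang, Jenkins, and Yekhanin~\cite{GHJY}. Their main result is the theorem below. (It is Theorem~15 in the arXiv version, whose numbering we follow.)

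\begin{theorem}[\cite{GHJY}]\label{Th:Main}
Let $k,r,h,\ell$ be positive integers with $k+h=r\ell,$ and let $m$ be a multiple of $r$ with $\ell\leq 2^m.$ Put
$$
t=r+m\left\lceil (h-1)\left(1-2^{-r}\right)\right\rceil.
$$
Then there is an explicit maximally recoverable local $(k,r,h)$-code over $\F_{2^t}.$
\end{theorem}

For fixed $r$ and $h,$ the least admissible $m$ gives an alphabet of size $O\left(k^{\lceil (h-1)(1-2^{-r})\rceil}\right).$

\subsection{Our results and related work}

We give a short, self-contained proof of Theorem~\ref{Th:Main}. The codes are those of~\cite{GHJY}. Our contribution is the analysis.

The proof in~\cite{GHJY} works with parity check matrices and has four stages. It quotes the criterion for a Moore determinant to be non-zero (Lemma~9). For each way of puncturing the groups, it eliminates the punctured variables and arrives at a set of differences that has to be $h$-wise independent (Proposition~10). It introduces weak independence in order to show that certain products of two sets pass this test (Proposition~14). Finally, it obtains one of the two sets from a BCH code.

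Later work has generalized this scheme. The constructions in~\cite{GJX,LX} again rest on Moore matrices. The family in~\cite{MP22}, which includes a BCH-based construction of the same kind, relies in addition on sum-rank codes and on a rank theorem of Lam. The codes of~\cite{MK,GG,CMST} are of linearized Reed--Solomon type~\cite{MP18}, and are analyzed in~\cite{MK,GG} through the sum-rank metric and skew polynomials. See~\cite{BG} for a recent survey.

We argue about codewords instead. Define the {\it excess} of a word to be its weight minus the number of groups that it meets. Maximal recoverability asks that every non-zero codeword have excess above $h.$ Scale a codeword $\x$ so that one of its entries is $1.$ Then $\x+\x^2$ has smaller excess than $\x,$ and satisfies all the checks except perhaps one. So each check is worth a unit of excess, unless $\x+\x^2$ vanishes. In that case $\x$ is binary, and one Vandermonde system shows that it meets more than $h$ groups. This single induction does the work of the first three stages above. It needs neither notion of independence, and the only outside facts in the whole proof are the Singleton bound and the invertibility of Vandermonde matrices.

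The idea of shortening a linear relation by subtracting its image under a field automorphism is classical: it is the device behind Artin's lemma in Galois theory~\cite{Artin}. Checks that are Frobenius conjugates of one another appear in Gabidulin codes~\cite{Gab}, and were applied to local codes in~\cite{BHH}.

We also show that multiplying each group by a constant inside the induction yields the field sizes of~\cite{MK,GG,CMST} for the present layout, with one parity per group. For $h>r$ this gives a second proof of Theorem~\ref{Th:Main}, in which even the Vandermonde matrix disappears.

\subsection{Organization}

Section~\ref{Sec:Prelim} defines MR local codes and relates them to excess. Section~\ref{Sec:Constructions} contains the induction and the proof of Theorem~\ref{Th:Main}. Section~\ref{Sec:Asymptotics}, which that proof does not use, treats the later field sizes. Section~\ref{Sec:OpenQ} poses two questions.

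\section{Preliminaries}\label{Sec:Prelim}

Our conventions are as follows.
\begin{itemize}
\item We write $[n]$ for $\{1,\ldots,n\},$ and $\F$ for a finite field of characteristic two. The positive integers $k,r,h,\ell$ always satisfy $k+h=r\ell.$
\item A {\it word} is an array $\x=(x_{i,s})$ over $\F,$ with $i\in[\ell]$ and $s\in[r+1].$ Its $\ell$ rows are the local groups. Powers of words are taken entry by entry.
\item A word is {\it balanced} if each of its rows sums to zero. It is {\it binary} if all its entries lie in $\{0,1\}.$
\end{itemize}

\begin{definition}\label{Def:MR}
A $k$-dimensional linear space of balanced words is a maximally recoverable local $(k,r,h)$-code if every way of deleting one coordinate from each row leaves an MDS code of length $k+h$ and dimension $k.$
\end{definition}

Such a code has the systematic layout described in the introduction. Indeed, the first $r$ columns carry an MDS code, so any $k$ of their symbols can serve as data, and the other $h$ are heavy parities. The last column holds the XORs.

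\begin{definition}
The excess $\ex(\x)$ of a word $\x$ is the number of its non-zero entries minus the number of its non-zero rows.
\end{definition}

A non-zero row of a balanced word has some weight $w\geq 2,$ and contributes $w-1\geq 1$ to the excess. If the row loses a non-zero entry, it contributes at most $w-2.$ Hence for balanced $\x$:
\begin{itemize}
\item[(E1)] $\ex(\x)$ is at least the number of non-zero rows of $\x;$
\item[(E2)] $\ex(\y)<\ex(\x)$ whenever the support of $\y$ is a proper subset of the support of $\x.$
\end{itemize}

\begin{lemma}\label{Lemma:Excess}
Let $\CC$ be a linear space of balanced words, of dimension at least $k.$ If every non-zero word in $\CC$ has excess above $h,$ then $\CC$ is an MR local $(k,r,h)$-code.
\end{lemma}
\begin{proof}
When one coordinate is deleted from each row, a word $\x$ keeps at least $\ex(\x)$ non-zero entries. So the deletion is injective on $\CC,$ and it leaves a code of length $k+h,$ dimension at least $k,$ and distance at least $h+1.$ By the Singleton bound this code has dimension exactly $k$ and is MDS.
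\end{proof}

\section{Code constructions}\label{Sec:Constructions}

Give each coordinate a label $\alpha_{i,s}\in\F,$ and put $\sigma(\x)=\sum_{i,s}\alpha_{i,s}x_{i,s}.$ For $0\leq d\leq h$ let
\begin{equation}\label{Eqn:Code}
\CC_d=\left\{\x\ \text{balanced}\ :\ \sigma\bigl(\x^{2^j}\bigr)=0\ \text{ for }\ 0\leq j<d\right\}.
\end{equation}
Squaring is an automorphism of $\F.$ Taking $2^j$-th roots therefore turns the $j$-th condition into the linear check $\sum_{i,s}\alpha_{i,s}^{1/2^j}x_{i,s}=0.$ So each $\CC_d$ is a linear code, and $\dim\CC_h\geq r\ell-h=k.$ The next proposition says that only binary words and a single check need to be examined.

\begin{proposition}\label{Prop:Descent}
Suppose that every non-zero balanced binary word $\x$ with $\sigma(\x)=0$ has excess above $h.$ Then $\CC_h$ is an MR local $(k,r,h)$-code.
\end{proposition}
\begin{proof}
We show by induction on $d\leq h$ that every non-zero $\x\in\CC_d$ has $\ex(\x)>d.$ Lemma~\ref{Lemma:Excess} then applies to $\CC_h.$ The case $d=0$ follows from (E1).

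Let $d\geq 1,$ and scale $\x$ so that one of its entries equals $1.$ The square of a balanced word is balanced, so by~(\ref{Eqn:Code}) both $\x$ and $\x^2$ lie in $\CC_{d-1}.$ Hence so does
$$
\y=\x+\x^2.
$$
The word $\y$ vanishes exactly where $\x$ equals $0$ or $1.$ If $\y\neq 0,$ then (E2) and the induction hypothesis give $\ex(\x)>\ex(\y)\geq d.$ If $\y=0,$ then $\x$ is binary. Since $\sigma(\x)=0,$ we get $\ex(\x)>h\geq d.$
\end{proof}

\subsection{Main construction}\label{Sec:Main}

It remains to choose the labels. We take those of~\cite{GHJY}, but we use only their additive structure.

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Let $\F=\F_{2^t}$ and $q=2^r.$ Fix a basis $\xi_1,\ldots,\xi_r$ of $\F_q$ over $\F_2,$ and let $\xi_{r+1}=0.$ For a balanced binary word $\x$ put
$$
\gamma_i=\sum_{s}\xi_s x_{i,s}\in\F_q.
$$
A non-zero row of $\x$ has at least two ones, so it has a one among its first $r$ entries. Thus $\gamma_i\neq 0$ exactly when row $i$ is non-zero. In the degenerate case $m=0$ we have $\ell=1$ and $\F=\F_q,$ and Proposition~\ref{Prop:Descent} applies with $\alpha_{1,s}=\xi_s.$

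Now let $m>0,$ so that $\F_q\subseteq\F_{2^m}.$ Pick distinct $\beta_1,\ldots,\beta_\ell\in\F_{2^m}$ and set
\begin{equation}\label{Eqn:Labels}
\alpha_{i,s}=\xi_s\cdot\left(1,\beta_i,\ldots,\beta_i^{h-1}\right).
\end{equation}
Since $\xi_s^q=\xi_s,$ these vectors lie in the additive group
$$
W=\left\{(w_0,\ldots,w_{h-1})\in\F_{2^m}^h\ :\ w_{qj}=w_j^q\ \text{ whenever }\ 0\leq qj<h\right\}.
$$
An element of $W$ is determined by $w_0,$ which lies in $\F_q,$ and by the coordinates $w_j$ with $q\nmid j,$ of which there are $h-1-\lfloor\frac{h-1}{q}\rfloor=\lceil(h-1)(1-\frac1q)\rceil.$ Writing these values in fixed bases over $\F_2$ takes $t$ bits. This embeds $W$ additively in $\F,$ and so makes the vectors~(\ref{Eqn:Labels}) into labels.

Let $\x$ be a non-zero balanced binary word with $\sigma(\x)=0.$ As $\sigma(\x)$ is just a sum of labels, we may compute it in $W,$ where the equation reads
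\begin{equation}\label{Eqn:Vand}
\sum_{i=1}^{\ell}\gamma_i\cdot\left(1,\beta_i,\ldots,\beta_i^{h-1}\right)=0.
\end{equation}
Any $h$ or fewer of these Vandermonde vectors are linearly independent over $\F_{2^m},$ so more than $h$ of the $\gamma_i$ are non-zero. By (E1) we have $\ex(\x)>h,$ and Proposition~\ref{Prop:Descent} completes the proof.
\end{proof}

\subsection{Further constructions}

The remaining constructions of~\cite{GHJY} follow from Proposition~\ref{Prop:Descent} as well.

\begin{itemize}
\item {\it The basic construction.} By (E1), a balanced word of excess at most $h$ has weight at most $2h.$ So the columns of a parity check matrix of any binary code of length $\ell(r+1)$ and distance at least $2h+1$ are valid labels. Binary BCH codes give~\cite[Theorem 12]{GHJY}.

\item {\it The cases $h=3$ and $h=4.$} In~(\ref{Eqn:Labels}) and~(\ref{Eqn:Vand}) one may replace the Vandermonde vectors by the columns of a $\rho\times\ell$ parity check matrix of any code over $\F_{2^r}$ of distance above $h.$ The labels then take $r\rho$ bits. The codes chosen in~\cite[Theorems 17 and 18]{GHJY} give those two theorems.

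\item {\it Data-local codes.} In this variant $r\mid k,$ and only the data symbols are placed in groups. We shorten, as in~\cite[Lemma 7]{GHJY}. Take $\CC_h$ with $\lceil\frac{k+h}{r}\rceil$ rows, and list the coordinates of the first $r$ columns row by row. Keep the codewords that vanish on this list after its first $k+h$ positions; they form a space of dimension at least $k.$ Retain those $k+h$ positions and the XORs of the first $\frac kr$ rows. If one coordinate is now deleted from each of the first $\frac kr$ rows, then each row has lost at most one non-zero entry in all. What is left has length $k+h$ and distance above $h,$ so it is MDS of dimension $k,$ as required.
\end{itemize}

\section{Asymptotic parameters}\label{Sec:Asymptotics}

For fixed $r$ and $h,$ alphabets of size $O\left(k^{\min\{r,h\}}\right)$ are now known to suffice. The exponent $r$ is due to Mart\'inez-Pe\~nas and Kschischang~\cite{MK}. The exponent $h,$ with the mild dependence on $r$ stated below, is due to Cai, Miao, Schwartz, and Tang~\cite{CMST} and to Gopi and Guruswami~\cite{GG}. These papers also allow several parities per group. For one parity per group, both bounds follow from our induction once squaring is replaced by the twisted Frobenius map of~\cite{MP18,MK}.

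\begin{theorem}[\cite{MK,CMST,GG}]\label{Th:Twisted}
Let $q>\ell$ be a power of two. There is an explicit MR local $(k,r,h)$-code over $\F_{q^r}.$ If also $q>r,$ there is one over $\F_{q^h}.$
\end{theorem}
\begin{proof}
For $\F=\F_{q^r},$ let $\xi_1,\ldots,\xi_r$ be a basis over $\F_q$ and let $\xi_{r+1}=0.$ For $\F=\F_{q^h},$ take distinct $z_1,\ldots,z_{r+1}\in\F_q,$ and let $\xi_s$ have coordinates $(z_s,z_s^2,\ldots,z_s^h)$ in a basis over $\F_q.$ In both cases:
\begin{itemize}
\item[$(*)$] every non-zero $\mathbf{c}\in\F_q^{r+1}$ with $\sum_s c_s=\sum_s\xi_sc_s=0$ has weight at least $h+2.$
\end{itemize}
In the first case there is no such $\mathbf{c}.$ In the second, $\mathbf{c}$ solves a Vandermonde system with $h+1$ rows.

Let $\omega$ generate $\F^*.$ Put $\sigma(\x)=\sum_{i,s}\xi_sx_{i,s}$ and $(\Phi\x)_{i,s}=\omega^i x_{i,s}^q,$ and redefine
$$
\CC_d=\left\{\x\ \text{balanced}\ :\ \sigma\bigl(\Phi^j\x\bigr)=0\ \text{ for }\ 0\leq j<d\right\}.
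$$
Taking $q^j$-th roots makes the $j$-th condition linear, so the $\CC_d$ are linear codes and $\dim\CC_h\geq k.$ The map $\Phi$ preserves balance, and so sends $\CC_d$ into $\CC_{d-1}.$ By Lemma~\ref{Lemma:Excess} it is enough to show that $\ex(\x)>d$ for all non-zero $\x\in\CC_d$ and all $d\leq h.$ For $d=0$ this follows from (E1).

Let $d\geq 1,$ and scale $\x$ so that $x_{a,b}=1$ for some $a,b.$ The word $\y=\Phi\x+\omega^a\x$ lies in $\CC_{d-1}.$ It vanishes at $(a,b)$ and wherever $\x$ does. If $\y\neq 0,$ then $\ex(\x)>\ex(\y)\geq d$ by (E2) and induction.

If $\y=0,$ every non-zero entry of $\x$ satisfies $x_{i,s}^{q-1}=\omega^{a-i}.$ Since $q-1$ divides the order of the generator $\omega,$ it must divide $a-i.$ But $|a-i|<q-1,$ so $i=a,$ and then $x_{i,s}\in\F_q.$ Thus $\x$ has a single non-zero row, and this row lies in $\F_q^{r+1}.$ As $\x$ is balanced and $\sigma(\x)=0,$ property $(*)$ gives $\ex(\x)\geq h+1>d.$
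\end{proof}

When $h>r,$ the first half of Theorem~\ref{Th:Twisted} implies Theorem~\ref{Th:Main} over the very same field. To see this, note that $c=\lceil(h-1)(1-2^{-r})\rceil$ counts the integers in $[h-1]$ that are not divisible by $2^r.$ These include $1,\ldots,r,$ so $c\geq r.$ Hence $t/r=1+mc/r$ is an integer exceeding $m,$ and $q=2^{t/r}$ satisfies $q>\ell$ and $\F_{q^r}=\F_{2^t}.$ This range includes every case in which the exponent $c$ is below $h-1.$

\section{Open questions}\label{Sec:OpenQ}

We have simplified the analysis of known codes, and have not reduced their alphabets. Two questions suggest themselves.

\begin{enumerate}
\item For $h\leq r,$ Theorem~\ref{Th:Main} has exponent $h-1,$ while Theorem~\ref{Th:Twisted} has exponent $h.$ Can a different map $\Phi$ reach $h-1$ directly? That would remove the auxiliary field $\F_{2^m}$ from the argument for all parameters.

\item It was asked in~\cite{GHJY} whether an alphabet of size $O(k)$ suffices for all fixed $r$ and $h.$ To our knowledge this is still unresolved.
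\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Artin}
E.~Artin.
\newblock {\em Galois Theory}.
\newblock Notre Dame Mathematical Lectures 2, second edition, 1944.

\bibitem{BHH}
M.~Blaum, J.~L. Hafner, and S.~Hetzler.
\newblock Partial-MDS codes and their application to RAID type of architectures.
\newblock {\em IEEE Trans. Inform. Theory}, 59, 2013. arXiv:1205.0997.

\bibitem{BG}
J.~Brakensiek and V.~Guruswami.
\newblock Maximal recoverability: a nexus of coding theory.
\newblock {\em IEEE BITS}. Extended version: arXiv:2602.22042, 2026.

\bibitem{CMST}
H.~Cai, Y.~Miao, M.~Schwartz, and X.~Tang.
\newblock A construction of maximally recoverable codes with order-optimal field size.
\newblock {\em IEEE Trans. Inform. Theory}, 68, 2022. arXiv:2011.13606.

\bibitem{CHL}
M.~Chen, C.~Huang, and J.~Li.
\newblock On the maximally recoverable property for multi-protection group codes.
\newblock In {\em Proc. IEEE International Symposium on Information Theory}, 2007.

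\bibitem{Gab}
E.~M. Gabidulin.
\newblock Theory of codes with maximum rank distance.
\newblock {\em Problemy Peredachi Informatsii}, 21, 1985.

\bibitem{GHJY}
P.~Gopalan, C.~Huang, B.~Jenkins, and S.~Yekhanin.
\newblock Explicit maximally recoverable codes with locality.
\newblock {\em IEEE Trans. Inform. Theory}, 60, 2014. arXiv:1307.4150.

\bibitem{GHSY}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin.
\newblock On the locality of codeword symbols.
\newblock {\em IEEE Trans. Inform. Theory}, 58, 2012.

\bibitem{GG}
S.~Gopi and V.~Guruswami.
\newblock Improved maximally recoverable LRCs using skew polynomials.
\newblock {\em IEEE Trans. Inform. Theory}, 68, 2022. arXiv:2012.07804.

\bibitem{GJX}
V.~Guruswami, L.~Jin, and C.~Xing.
\newblock Constructions of maximally recoverable local reconstruction codes via function fields.
\newblock {\em IEEE Trans. Inform. Theory}, 66, 2020. arXiv:1808.04539.

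\bibitem{LX}
S.~Liu and C.~Xing.
\newblock Maximally recoverable local reconstruction codes from subspace direct sum systems.
\newblock arXiv:2111.03244, 2021.

\bibitem{MP18}
U.~Mart\'inez-Pe\~nas.
\newblock Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring.
\newblock {\em J. Algebra}, 504, 2018. arXiv:1710.03109.

\bibitem{MP22}
U.~Mart\'inez-Pe\~nas.
\newblock A general family of MSRD codes and PMDS codes with smaller field sizes from extended Moore matrices.
\newblock {\em SIAM J. Discrete Math.}, 36, 2022. arXiv:2011.14109.

\bibitem{MK}
U.~Mart\'inez-Pe\~nas and F.~R. Kschischang.
\newblock Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes.
\newblock {\em IEEE Trans. Inform. Theory}, 65, 2019. arXiv:1809.11158.

\end{thebibliography}

\end{document}
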